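\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}{\bar r}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\let\hat\widehat

\begin{document}

\begin{center}
{\LARGE\bf Sparse Nonparametric Regression at a Point:\\[5pt]
Optimal Rates in Every Dimension}\\[15pt]
Claude. Autonomous unpublished manuscript
\end{center}

\vskip15pt
\centerline{\bf Abstract}
\begin{quote}
We determine the minimax rate for estimating, at a point, a regression
function that has smoothness $s$ and depends on a bounded number $r$ of the
$d$ covariates. The rate is $(\log d/n)^{s/(2s+r)}$. It is attained with no
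lower bound on the effect of the relevant variables, and for an unknown
dependent design whose low dimensional marginals are only bounded below. If
they are also bounded above, it is attained in linear time for $d$ up to a
power of $n$. This strengthens the theorem of Lafferty and Wasserman on the
rodeo, which needs $d=O(\log n/\log\log n)$, a curvature condition and a nearly
uniform design, and loses a factor $n^\epsilon$. We also find, up to
logarithms, the dimension that greedy testing can handle. For independent
covariates, a modified rodeo attains the oracle rate under the curvature
condition whenever $d^{r-1}\log(nd)=o(n)$, and no procedure that makes a
comparable number of calibrated linear tests can go much further.
\end{quote}

\section{Introduction}

Suppose that we observe $n$ independent pairs from the model
\begin{equation}\label{eq:model}
Y_i=m(X_i)+\epsilon_i,\qquad X_i\in\mathbb{R}^d,
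\end{equation}
where $\epsilon_i\sim N(0,\sigma^2)$ is independent of $X_i$, and that we wish
to estimate $m$ at a point $x$. If $m$ has smoothness $s$, the minimax error is
of order $n^{-s/(2s+d)}$ \citep{Stone}, which does not even tend to zero when
$d\geq\log n$. If $m$ depends only on the variables in a set $R$ of size $r$,
then an oracle who knows $R$ achieves $n^{-s/(2s+r)}$. We ask how close one can
come to the oracle without knowing $R$, in what dimension, and at what cost.

\citet{LW05,LW08} introduced the rodeo, a greedy algorithm that tests the
derivative of a local linear fit with respect to each bandwidth. Their main
theorem gives squared error $O_P(n^{-4/(4+r)+\epsilon})$ for $r=O(1)$, which is
nearly the oracle rate for $s=2$. It has three restrictions. The dimension must
satisfy $d=O(\log n/\log\log n)$. The design density must be nearly flat, and
in the journal version it is uniform. Finally, their assumption (A2) requires
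the second derivative $m_{jj}(x)$ to be bounded away from zero for each
$j\in R$. They conjectured that a much larger $d$ would need more assumptions.

Later work has enlarged $d$ by first recovering $R$. \citet{BL} obtain the
oracle rate for $d\leq c\log n$ when the relevant first derivatives are large.
\citet{GRID} allow $d$ to be polynomial in $n$, when each relevant variable can
be found by a marginal test. \citet{CD} show, for a known design density, that
a search over subsets recovers $R$ when $\log d=o(n)$ and each relevant
variable has an effect of constant size. All of these results need a signal
condition. Without one, \citet{YT} found the minimax rate for integrated
squared error, which is $n^{-2s/(2s+r)}+(\log d)/n$ for bounded $r$. An
integrated bound does not control the error at a given point, and we will see
that the pointwise answer has a different form.

In this paper we remove all three restrictions. For bounded $r$, the smallest
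error that can be guaranteed with probability $1-\delta$ is of order
\begin{equation}\label{eq:rate}
\psi=\min\Bigl\{1,\frac{\log(d/\delta)}{n}\Bigr\}^{s/(2s+r)},
\end{equation}
uniformly in $n$, $d$ and $\delta\leq1/8$. Thus $\log d$ divides the sample
size, and does not merely add a term. Our estimator needs no signal condition
and only an upper bound on $r$. The design may be dependent and need not be
smooth. When its low dimensional marginals are bounded above as well as below,
a version of the estimator runs in time $O(nd)$ for $d$ up to a power of $n$.
To our knowledge, the sharp pointwise rate was not previously known in this
setting.

We then return to greedy methods. For independent covariates, we give a rodeo
that runs in time $O(nd\log^2n)$ and attains the exact oracle rate under (A2)
whenever $d^{r-1}\log(nd)=o(n)$. So the conjectured barrier does not apply to
derivative thresholding as a method; we make no claim about the original choice
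of kernel and bandwidths. Without (A2), the rate of this algorithm is
$(d^{r-1}/n)^{s/(2s+r)}$ up to logarithms. We prove that both results are sharp
up to logarithms among procedures that make a comparable number of calibrated
linear tests.

Several of our tools have close precedents. Comparing linear estimators built
for pairs of models is the approach of \citet{CaiLow} and \citet{JN} to linear
functionals on unions of convex sets, and our selection rule is a variant of
that of \citet{GL}. What is new is the existence and fast computation of
pairwise weights of optimal size for a dependent random design. The proof uses
matrix concentration as in \citet{CDL} and \citet{ChenChr}. A logarithmic price
for unknown structure under pointwise loss also occurs in index models of fixed
dimension \citep{LS,Serd}, and the dependence on $\delta$ is as in
\citet{MVS}. The exponent $r-1$ agrees with the statistical query complexity of
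sparse functions \citep{JMS}, and with the sample size at which derivatives of
kernel machines detect the variables of a sparse polynomial \citep{Zhu}. The
observation that a random tilt of a product distribution exposes interactions
is due to \citet{KST}.

Section~\ref{sec:idea} explains the main idea, and Section~\ref{sec:est}
defines the estimators. Section~\ref{sec:ex} gives examples. The main results
are stated in Section~\ref{sec:prop}. Section~\ref{sec:ext} treats greedy
methods and lists what remains open. All proofs are in
Section~\ref{sec:proofs}.

\section{Paired Smoothing: The Main Idea}\label{sec:idea}

Let $S$ and $T$ be two candidates for $R$. Smooth the data with bandwidth $h$
in the variables of $S$ only, and then in those of $T$ only. Suppose that the
two estimates of $m(x)$ disagree. We could decide between them if we had a
third estimate that is accurate when \emph{either} candidate is correct. A
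union bound over all pairs would multiply the noise by $\sqrt{\log d}$, and
balancing $h^s$ against $\sqrt{\log d/(nh^r)}$ would give \eqref{eq:rate}.

Smoothing in all the variables of $S\cup T$ does not work, since the variance
can be as large as $1/(nh^{2r})$. For a uniform design, the population
smoothers $P_S$ and $P_T$ commute, and one can use $P_S+P_T-P_SP_T$. For a
dependent design they do not commute, and a rough density cannot be estimated
well enough to correct for this.

We instead look for weights $w_i$ such that $\sum_iw_iv(X_i)=v(x)$ for every
\emph{sum} $v(u)=v_1(u_S)+v_2(u_T)$ of two piecewise polynomials on grids of
side $h$. These sums form a space of dimension $O(h^{-r})$. If either candidate
is correct, then $\sum_iw_iY_i$ has bias $O(\|w\|_1h^s)$ and variance
$\sigma^2\|w\|_2^2$. So we need
\[
\|w\|_1=O(1)\qquad\text{and}\qquad\|w\|_2^2=O\bigl(1/(nh^r)\bigr).
\]
The main step of the proof shows that such weights exist, even though almost
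all cells of the joint grid in $S\cup T$ may be empty.

\section{Paired Smoothing Using Piecewise Polynomials}\label{sec:est}

Fix $x\in[0,1]^d$, a polynomial degree $p\geq0$, and an upper bound $\br\leq d$
on the number of relevant variables. A \emph{bandwidth vector} is an element
$h$ of $\{\infty,1,\frac12,\frac14,\dots\}^d$ whose support
$S(h)=\{j:h_j<\infty\}$ has at most $\br$ elements. Its volume is
$|h|=\prod_{j\in S(h)}h_j$. Partition $[0,1]^{S(h)}$ into boxes with sides
$h_j$, which we call the cells of $h$. Let $V_h$ be the space of functions of
$u_{S(h)}$ that, on each cell, are polynomials of degree at most $p$ in each
variable.

\subsection{The Basic Version}

For a pair $h,h'$, put $U=S(h)\cup S(h')$ and $\omega=\min(|h|,|h'|)$. All
weights for this pair are supported on the observations with
$X_{iU}\in[0,1]^U$. We say that $w$ \emph{reproduces} a space $V$ if
$\sum_iw_iv(X_i)=v(x)$ for all $v\in V$. Let $w^{hh'}$ solve the convex program
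\begin{equation}\label{eq:qp}
\text{minimize}\quad\|w\|_1^2+n\omega\|w\|_2^2
\qquad\text{over $w$ that reproduce }V_h+V_{h'}.
\end{equation}
The estimator is given in Figure~\ref{fig:paired}. It returns $0$ if one of the
programs is infeasible.

\begin{figure}[ht]
{\it Paired smoothing: Basic version}
\vskip5pt\hrule
\begin{enumerate}
\item {\it Choose} a finite family $\cH$ of bandwidth vectors, a level
$\delta\in(0,1)$, and $\Lambda\geq\log(4|\cH|/\delta)$.
\item {\it For each pair} $h,h'\in\cH$, compute
\[
\hat m_{hh'}=\sum_iw_i^{hh'}Y_i,\qquad
\lambda_{hh'}=2\sigma\sqrt\Lambda\,\|w^{hh'}\|_2 .
\]
\item {\it For each} $h\in\cH$, compute
\[
\hat b(h)=\max_{h'}\bigl(|\hat m_{hh'}-\hat m_{hh}|-\lambda_{hh'}-\lambda_{hh}\bigr)_+,
\qquad \pi(h)=\max_{h':\,|h'|\geq|h|}\lambda_{hh'}.
\]
\item {\it Return} $\hat m(x)=\hat m_{\hat h\hat h}$, where $\hat h$ minimizes
$\hat b(h)+\pi(h)$.
\end{enumerate}
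\hrule
\caption{The basic estimator. It uses no information about the design
distribution.}
\label{fig:paired}
\end{figure}

For a given smoothness $s$ we use the family $\cH_s$, which has one vector for
each set $S$ with $1\leq|S|\leq\br$. We take $\Lambda=\log(4|\cH_s|/\delta)$.
The vector for $S$ has $h_j=z_{|S|}$ for $j\in S$, where $z_k$ is the smallest
power of two that is at least $(\Lambda/n)^{1/(2s+k)}$.

\subsection{The Fast Version}\label{sec:fast}

For the family $\cH_s$, two changes reduce the cost. The first replaces
\eqref{eq:qp} by least squares, most of it on a subsample. Put
\[
\alpha=\frac{\min(1,s)}{2s+\br},\qquad\theta=(\Lambda/n)^\alpha,\qquad
n_0=\lceil\theta n\rceil .
\]
For a pair $h\neq h'$, let $w^h$ and $w^{h'}$ be the weights of least Euclidean
norm that reproduce $V_h$ and $V_{h'}$ respectively. These are ordinary local
polynomial weights. Let $w^0$ be the vector of least Euclidean norm, supported
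on the first $n_0$ observations, such that
\begin{equation}\label{eq:fastw}
w^{hh'}=w^h+w^{h'}+w^0
\end{equation}
reproduces $V_h+V_{h'}$. For $h=h'$ we take $w^{hh}=w^h$.

The second change avoids most of the pairs. Give each $h$ the interval with
center $\hat m_{hh}$ and radius
\[
e_h=C_1(\Lambda/n)^{s/(2s+|S(h)|)},
\]
where $C_1$ is a large constant. While two of the remaining intervals are
disjoint, compute $\hat m_{hh'}$ for that pair, and discard the interval whose
center is farther from it. Return any point common to the remaining intervals.

\section{Examples}\label{sec:ex}

Two analytic examples show the range of the results.

\subsection{A Pure Interaction}

Let $X$ be uniform on the cube and let $m(u)=\cos(2\pi(u_1+\dots+u_r))$. This
function satisfies (A2) wherever it is nonzero. However, $Y$ is independent of
every set of $r-1$ covariates, so for $r\geq2$ screening one variable at a time
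finds nothing. Both the estimators above and the rodeo of
Section~\ref{sec:tilt} apply to this function.

\subsection{Dependent Covariates}\label{sec:dep}

Our design conditions concern only the marginals of order $2\br$. They hold for
a centered Gaussian design if the principal submatrices of the covariance of
that order have eigenvalues in a fixed compact subset of $(0,\infty)$. The
joint density may be exponentially small in $d$, or may not exist.

The order $2\br$ cannot be lowered. Take $d=2r$, and let $X$ be uniform on the
set where
\[
u_1+\dots+u_r=u_{r+1}+\dots+u_{2r}\pmod 1 .
\]
Any $2r-1$ coordinates are independent and uniform. The functions
$\cos(2\pi(u_1+\dots+u_r))$ and $\cos(2\pi(u_{r+1}+\dots+u_{2r}))$ give the
same data, but they differ at a typical point of the cube.

\section{Properties of Paired Smoothing}\label{sec:prop}

Let $s>0$ and $s_0=\lceil s\rceil-1$, and assume throughout that $p\geq s_0$.
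We write $m\in\Sigma(s,r,L)$ if $m(u)=g(u_R)$ for some set $R$ of size $r$,
where $g$ satisfies the following on $[0,1]^r$. Its partial derivatives of
orders $0,\dots,s_0$ are bounded by $L$, and those of order $s_0$ are H\"older
continuous with exponent $s-s_0$ and constant $L$. We use two conditions on the
design. Each is required for all sets $U$ of at most $2\br$ variables and all
Borel sets $B\subseteq[0,1]^U$.
\begin{enumerate}
\item[(D1)] $\P(X_U\in B)\geq a\operatorname{vol}(B)$, where $a>0$.
\item[(D2)] $\P(X_U\in B)\leq A\operatorname{vol}(B)$, where $A<\infty$.
\end{enumerate}

\noindent{\it Remarks on the assumptions.}
Nothing is assumed outside the cube, and after rescaling the cube can be any
fixed box that contains $x$. Condition (D1) holds if the joint density is at
least $a$ on $[0,1]^d$, but it is much weaker than this. The results of this
section that give upper bounds use only that the noise is sub-Gaussian given
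$X$.

The letters $c$ and $C$ denote positive constants that may depend on
$\br,r,p,s,L,\sigma,a$, on $A$ when an upper bound on the density is assumed,
and on the parameter $\gamma$ below. They never depend on $n$, $d$, $\delta$ or
$x$.

We begin with an oracle inequality that holds for any regression function. Let
\[
b(h)=\inf_{v\in V_h}\ \sup\bigl\{|m(u)-v(u)|:u_{S(h)}\in[0,1]^{S(h)}\bigr\}.
\]

\begin{theorem}\label{thm:oracle}
Assume (D1). Let $0<\gamma<1$, and suppose that $|h|\geq(\Lambda/n)^{1-\gamma}$
for all $h\in\cH$. There is a constant $C=C(\br,p,\gamma,a)$ such that, if
$n\geq C\Lambda$, then with probability at least $1-\delta$ the estimator of
Figure~\ref{fig:paired} satisfies
\[
|\hat m(x)-m(x)|\leq C\min_{h\in\cH}
\Bigl\{b(h)+\sigma\sqrt{\frac{\Lambda}{n|h|}}\Bigr\}.
\]
\end{theorem}

Our main result is the following. In it, both estimators use the family
$\cH_s$, and return $0$ when $n/\Lambda$ is below a suitable constant.

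\begin{theorem}\label{thm:main}
Assume (D1), and let $\delta\leq1/2$. For every $n$, every $d\geq\br$, every
$1\leq r\leq\br$ and every $m\in\Sigma(s,r,L)$, the following hold, with $\psi$
as in \eqref{eq:rate}.
\begin{enumerate}
\item[(i)] With probability at least $1-\delta$, the basic estimator satisfies
$|\hat m(x)-m(x)|\leq C\psi$.
\item[(ii)] If (D2) also holds, then with probability at least $1-\delta$ the
fast estimator satisfies the same bound and is computed in
\[
O\bigl(nd+d^{\br}\,n^{1-\alpha}\log^\alpha(d/\delta)\,\log n\bigr)
\]
arithmetic operations.
\end{enumerate}
\end{theorem}

For fixed $\delta$, the running time is $O(nd)$ when $d\leq n^\beta$ and
$\beta(\br-1)<\alpha$. For $s=2$ the squared error is
$O_P((\log d/n)^{4/(4+r)})$. In the range of dimensions of \citet{LW05}, this
replaces their factor $n^\epsilon$ by a power of $\log\log n$. The next theorem
shows that no further improvement is possible.

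\begin{theorem}\label{thm:lower}
Let $X$ be uniform on $[0,1]^d$ and let $x$ be its center. For every $n$, every
$d\geq r$, every $\delta\leq1/8$ and every estimator $\hat m$,
\[
\sup_{m\in\Sigma(s,r,L)}\P\bigl(|\hat m(x)-m(x)|\geq c\psi\bigr)\geq\delta .
\]
\end{theorem}

The smoothness need not be known. Put
$\Lambda=\log(4/\delta)+\br\log(1+d+d\log_2n)$, and let $\cH$ contain every
bandwidth vector with $|h|\geq(\Lambda/n)^{1-\gamma}$. Then
Theorem~\ref{thm:oracle} gives the rate \eqref{eq:rate}, with $d\log n$ in
place of $d$, for all $s\leq p+1$ with $2s/(2s+\br)\geq\gamma$ at once. This
family also lets each variable have its own bandwidth.

A signal condition removes the factor $\log d$. The following one contains
(A2), which is the case $l=2$, and the first derivative condition of
\citet{BL}, which is the case $l=1$.
\begin{enumerate}
\item[(A2$'$)] For each $j\in R$ there is an integer $1\leq l<s$ with
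$|\partial_j^lm(x)|\geq\tau$.
\end{enumerate}

\begin{corollary}\label{cor:signal}
Assume (D1) and $\log d=o(n)$. There are estimators $\hat R$ and $\hat m(x)$
such that, if $m\in\Sigma(s,r,L)$ with $r\leq\br$ satisfies (A2$'$) with a
fixed $\tau>0$, then $\P(\hat R=R)\to1$ and
$\hat m(x)-m(x)=O_P(n^{-s/(2s+r)})$.
\end{corollary}

This extends the selection result of \citet{CD} to unknown designs. The range
of $d$ is the largest possible. Indeed, if $s>2$ and $(\log d)/n$ stays bounded
away from zero, then the functions in the proof of Theorem~\ref{thm:lower}
satisfy (A2$'$) with a fixed $\tau$.

\section{Extensions and Variations}\label{sec:ext}

The estimators above visit every small subset of variables. We now ask how much
can be done with only about $d$ tests.

\subsection{The Tilted Rodeo}\label{sec:tilt}

The original rodeo starts by localizing in all $d$ variables, which discards
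all but an exponentially small fraction of the data. We localize each variable
by only a small amount. For a bandwidth $h\in(0,1]$, define
\[
\chi_{kl}(u)=h^{-1/2}\Bigl(\frac{u-x_k}{h}\Bigr)^l\one\{|u-x_k|\leq h\},
\qquad 1\leq k\leq d,\quad0\leq l\leq p.
\]
Draw independent uniform signs $\xi_{kl}$ and put
$\phi_k=\sum_l\xi_{kl}\chi_{kl}$. With $n'=\lfloor n/2\rfloor$, let
\[
\Delta_{ik}=\phi_k(X_{ik})-\phi_k(X_{n'+i,k}),\qquad
\hat M(t)=\frac1{n'}\sum_{i\leq n'}Y_i\prod_{k=1}^d(1+t_k\Delta_{ik}).
\]
Here $t_k$ is a smoothing parameter, and $t_k=0$ ignores variable $k$. We test
the derivatives of $\hat M$ at $t_1=\dots=t_d=d^{-1/2}$:
\begin{equation}\label{eq:Z}
Z_j=\frac{\partial\hat M}{\partial t_j}=\sum_{i\leq n'}\ell_{ij}Y_i,\qquad
\ell_{ij}=\frac{\Delta_{ij}}{n'}\prod_{k\neq j}\Bigl(1+\frac{\Delta_{ik}}{\sqrt d}\Bigr).
\end{equation}
At this value of $t$ the product has bounded variance in every dimension. The
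differencing makes $Z_j$ exactly symmetric for an irrelevant variable, by a
swap argument like the one used for knockoffs \citep{Candes}. The algorithm is
given in Figure~\ref{fig:tilt}.

\begin{figure}[ht]
{\it Rodeo: Tilted version}
\vskip5pt\hrule
\begin{enumerate}
\item {\it Choose} a constant $\bar\sigma^2\geq L^2+\sigma^2$, and set
$\hat R=\emptyset$.
\item {\it For each} power of two $h\in[1/n,1]$, repeat $\lceil\log n\rceil$
times:
\begin{enumerate}
\item Draw new signs. For every $j$, compute $Z_j$ and
$s_j^2=\bar\sigma^2\sum_i\ell_{ij}^2$.
\item Add to $\hat R$ every $j$ with $|Z_j|>2s_j\sqrt{\log(nd)}$.
\end{enumerate}
\item {\it Return} $\hat R$ and the value $\hat m(x)$ of the least squares fit
from $V_{h^\star}$. Here $h_j^\star$ is the smallest power of two that is at
least $n^{-1/(2s+|\hat R|)}$ for $j\in\hat R$, and $h^\star_j=\infty$
otherwise.
\end{enumerate}
\hrule
\caption{The tilted rodeo. It needs no bound on the number of relevant
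variables.}
\label{fig:tilt}
\end{figure}

Using running products, all $d$ derivatives are computed in $O(nd)$ operations.
The selection step therefore makes $O(d\log^2n)$ tests in $O(nd\log^2n)$
operations.

\begin{theorem}\label{thm:tilt}
Suppose that the covariates are independent, each with an unknown density on
$[0,1]$ that lies between $a$ and $A$. Let $m\in\Sigma(s,r,L)$, with $s,r,L$
fixed and $d=d_n$ arbitrary, and put $\beta_n^2=d^{r-1}\log(nd)/n$.
\begin{enumerate}
\item[(i)] The tilted rodeo satisfies $\P(\hat R\subseteq R)\to1$ and
$\hat m(x)-m(x)=O_P(\beta_n^{2s/(2s+r)})$.
\item[(ii)] Suppose that (A2$'$) holds with $\tau=\tau_n\leq1$, and that
$\beta_n=o(\tau^\nu)$, where $\nu=(s+r/2)/(s-s_0)$. Then $\P(\hat R=R)\to1$ and
$\hat m(x)-m(x)=O_P(n^{-s/(2s+r)})$.
\end{enumerate}
\end{theorem}

For fixed $\tau$, the condition in (ii) is $d^{r-1}\log(nd)=o(n)$. This part
applies in particular under the assumptions of the journal version of the rodeo
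theorem \citep{LW08}.

\subsection{The Limits of Greedy Testing}

A \emph{$Q$-test procedure} sees all the covariates and may use its own
randomness. It makes at most $Q$ tests in sequence, each of which asks whether
\[
|\ip vY|>\lambda\sigma\|v\|_2,\qquad\text{where }v\in\mathbb{R}^n
\text{ and }\lambda\geq2\sqrt{\log Q}.
\]
Both $v$ and $\lambda$ may depend on the covariates, the randomness and the
earlier answers. The procedure then chooses one more vector $v$ in the same
way, observes $\ip vY$, and returns any function of what it has seen. For large
$n$ the tilted rodeo is such a procedure, with $Q=O(d\log^2n)$. So is the hard
thresholding rodeo with any linear smoother and any bandwidth schedule, if it
stops within $Q$ tests and its threshold is at least the stated one.

\begin{theorem}\label{thm:tests}
Let $X$ be uniform on $[0,1]^d$ and let $x$ be its center. Let $d\geq C$,
$Q\geq100$ and $N=\binom dr$. For every $Q$-test procedure there is an
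$m\in\Sigma(s,r,L)$ such that, with probability at least $1/3$,
\[
|\hat m(x)-m(x)|\geq c\min\Bigl\{\Bigl(\frac{N}{Qn}\Bigr)^{s/(2s+r)},\
\frac1{\log^2N}\Bigr\}.
\]
If $s>2$ and $N\geq Qn$, then $m$ can be chosen to satisfy (A2$'$) with $l=2$
and $\tau=c/\log^2N$.
\end{theorem}

Suppose that $r\geq2$, that $d$ is at most polynomial in $n$, and that $Q$ is
$d$ times a power of $\log n$. Then Theorems~\ref{thm:tilt}
and~\ref{thm:tests} match up to logarithms. With no signal condition, greedy
testing comes within $n^{o(1)}$ of the oracle rate if and only if
$d=n^{o(1)}$. With curvature at least a negative power of $\log n$, the oracle
rate holds up to $d^{r-1}=n$, apart from logarithms, and fails beyond it. The
fast version of paired smoothing is not subject to the first limit: it is
optimal in linear time for some polynomial values of $d$.

\subsection{Open Questions}

We have kept $\br$ fixed, and our constants grow quickly with it. The sharp
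pointwise rate for growing $r$ remains open. We do not claim that the exponent
$\alpha$ in the running time is optimal. Theorem~\ref{thm:tests} concerns a
class of procedures and is not a lower bound on computation in general.
Finally, we do not know whether a greedy method can match
Theorem~\ref{thm:tilt} for dependent covariates.

\section{Proofs of Technical Results}\label{sec:proofs}

\subsection{Reproducing Weights}

Fix $h,h'$, and let $U$ and $\omega$ be as in Section~\ref{sec:est}. We regard
$V=V_h+V_{h'}$ as a subspace of $L_2([0,1]^U)$ with Lebesgue measure, and cells
as subsets of $[0,1]^U$. Write $\avg_B$ for the average over a box $B$, and put
$q=(p+1)^{2\br}$. Let $P$ be a polynomial of degree at most $p$ in each of at
most $\br$ variables. Expanding in Legendre polynomials gives
\begin{equation}\label{eq:leg}
\sup_BP^2\leq q\avg_BP^2 .
\end{equation}

Let $\Pi_h$ be the orthogonal projection onto $V_h$, and let $h\vee h'$ be the
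coordinatewise maximum. In one variable the spaces are nested, so
$\Pi_h\Pi_{h'}=\Pi_{h'}\Pi_h=\Pi_{h\vee h'}$. Hence the projection onto $V$ is
$\Pi=\Pi_h+\Pi_{h'}-\Pi_{h\vee h'}$. Let $K$ be its kernel and write
$K_u=K(u,\cdot)$, so that $\ip{K_u}v=v(u)$ for $v\in V$. By \eqref{eq:leg},
\begin{equation}\label{eq:K}
|K(u,u')|\leq q\sum_{e=h,\,h',\,h\vee h'}|e|^{-1}
\one\{u,u'\text{ lie in the same cell of }e\}.
\end{equation}
With $\kappa=3q/\omega$, it follows that
\begin{equation}\label{eq:Kfacts}
\|K_u\|_{L_1}\leq3q,\qquad\|K_u\|_{L_2}^2\leq\kappa,\qquad\dim V\leq\kappa,
\qquad\|v\|_{L_2}\leq\sqrt\kappa\,\|v\|_{L_1}\quad(v\in V).
\end{equation}

We need one more inequality. Let $J$ be a cell of $h\vee h'$ and let
$I\subseteq J$ be a cell of $h$. Then
\begin{equation}\label{eq:cross}
\avg_Iv^2\leq q\avg_Jv^2\qquad\text{for all }v\in V_{h'}.
\end{equation}
To see this, write $J=J_1\times J_2$, where $J_1$ contains the coordinates with
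$h_j<h'_j$. Then $I=I_1\times J_2$ with $I_1\subseteq J_1$. For fixed
$u_2\in J_2$, the function $v(\cdot,u_2)$ is a single polynomial on $J_1$.
Apply \eqref{eq:leg} to it and average over $u_2$.

Now let $f$ be a function on $[0,1]^U$ with $a\leq f\leq A$. Define the
operator $G$ on $V$ by $\ip{Gv}{v'}=\int vv'f$. Its spectrum lies in $[a,A]$.

\begin{lemma}\label{lem:pop}
For all $v\in V$, we have $\|G^{-1}v\|_{L_1}\leq C\|v\|_{L_1}$.
\end{lemma}

\begin{proof}
Let $y$ be any measurable function with $|y|\leq1$, and put $z=G^{-1}\Pi y$.
Since $\ip{G^{-1}v}y=\ip vz$, it suffices to show that $|z|\leq C$. We have
\begin{equation}\label{eq:normal}
\int zvf=\int yv\qquad\text{for all }v\in V.
\end{equation}
Let $J$ be a cell of $h\vee h'$. Multiplication by $\one_J$ preserves $V_h$ and
$V_{h'}$, and so commutes with their projections. Taking $v=z\one_J$ in
\eqref{eq:normal} gives $\avg_Jz^2\leq a^{-2}$.

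Write $z=z_1+z_2$, where $z_1=\Pi_hz\in V_h$ and
$z_2=(\Pi_{h'}-\Pi_{h\vee h'})z\in V_{h'}$. Both are orthogonal projections of
$z$, so $\avg_Jz_1^2$ and $\avg_Jz_2^2$ are at most $a^{-2}$. Let
$I\subseteq J$ be a cell of $h$, and take $v=z_1\one_I$ in \eqref{eq:normal}.
By Cauchy--Schwarz and \eqref{eq:cross},
\[
a\avg_Iz_1^2\leq\avg_I\bigl(|z_1|(1+A|z_2|)\bigr)
\leq\bigl(1+A\sqrt q/a\bigr)\bigl(\avg_Iz_1^2\bigr)^{1/2}.
\]
So $|z_1|\leq C$ on $I$, by \eqref{eq:leg}. The same argument on the cells of
$h'$ bounds $z_2$.
\end{proof}

Next we pass to the sample. Let $(u_i,\zeta_i)$, $i\leq n$, be independent,
with $\zeta_i\in\{0,1\}$ and $\P(\zeta_i=1,u_i\in B)=\int_{B\cap[0,1]^U}f$ for
all Borel sets $B$. Define
\[
\hat Gv=\frac1n\sum_{i:\,\zeta_i=1}v(u_i)K_{u_i},\qquad v\in V,
\]
so that $\E\hat G=G$.

\begin{lemma}\label{lem:emp}
Let $\Lambda\geq1$, $n_*=n/\Lambda$ and $\eta=n_*^{-\gamma/4}$. Suppose that
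$\omega\geq n_*^{-(1-\gamma)}$ and $n_*\geq C$. With probability at least
$1-e^{-2\Lambda}$,
\begin{equation}\label{eq:gram}
(1-\eta)G\preceq\hat G\preceq(1+\eta)G .
\end{equation}
On this event the following hold.
\begin{enumerate}
\item[(a)] For $v\in V$, both $n^{-1}\sum_i\zeta_i|v(u_i)|$ and
$\|\hat Gv\|_{L_1}$ are at most $C\|v\|_{L_1}$.
\item[(b)] For $y\in V$, the weights $w_i=n^{-1}\zeta_i(\hat G^{-1}y)(u_i)$
satisfy $\sum_iw_iv(u_i)=\ip yv$ for all $v\in V$. They have the least
Euclidean norm among such weights supported on $\{i:\zeta_i=1\}$, and
\[
\|w\|_1\leq C\|y\|_{L_1},\qquad\|w\|_2^2\leq C\|y\|_{L_2}^2/n .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the matrix Chernoff bound \citep[Theorem 1.1]{Tropp}. Let $H_i$ be
independent positive semidefinite $D\times D$ matrices, with $\|H_i\|\leq\rho$
and $\sum_i\E H_i=\mathrm{Id}$. Then, for $0<\eta<1$,
\[
\P\Bigl(\Bigl\|\sum_iH_i-\mathrm{Id}\Bigr\|>\eta\Bigr)\leq2De^{-\eta^2/(3\rho)}.
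\]
Apply this to $G^{-1/2}\hat GG^{-1/2}$, with $D\leq\kappa$ and
$\rho=\kappa/(an)$. The probability that \eqref{eq:gram} fails is at most
$6qn_*\exp(-a\Lambda n_*^{\gamma/2}/(9q))$. This is at most $e^{-2\Lambda}$
when $n_*$ is large.

(a) The indicator of a cell of $e\in\{h,h',h\vee h'\}$ belongs to $V$. So by
\eqref{eq:gram} the cell contains at most $2An|e|$ points with $\zeta_i=1$.
Then \eqref{eq:K} gives $n^{-1}\sum_i\zeta_i|K(u_i,u)|\leq6qA$ for all $u$.
Since $|v(u_i)|\leq\int|K(u_i,u)v(u)|\,du$, the first bound follows. The second
follows from the first and $\|K_u\|_{L_1}\leq3q$.

(b) The identity holds by the definition of $\hat G$. The weights lie in the
span of the constraint vectors $(\zeta_iv(u_i))_i$, so they have least norm.
Also $\|w\|_2^2=\ip y{\hat G^{-1}y}/n\leq2\|y\|_{L_2}^2/(an)$.

For the $\ell_1$ bound, put $W=\mathrm{Id}-G^{-1}\hat G$. Its norm on $V$ is at
most $C$ in $L_1$, by (a) and Lemma~\ref{lem:pop}. In $L_2$ its norm is at most
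$A\eta/a\leq1/2$. Hence $\hat G^{-1}y=\sum_{t\geq0}W^tG^{-1}y$. Let
$k=\lceil2/\gamma\rceil$. We bound the first $k$ terms in $L_1$ and the others
in $L_2$, which dominates $L_1$ on the cube. By \eqref{eq:Kfacts},
\[
\|\hat G^{-1}y\|_{L_1}\leq\Bigl(\sum_{t<k}C^{t+1}
+\frac2a\Bigl(\frac{A\eta}a\Bigr)^k\sqrt\kappa\Bigr)\|y\|_{L_1}.
\]
Since $\eta^k\leq n_*^{-1/2}$ and $\kappa\leq3qn_*$, the factor in parentheses
is bounded. Now apply (a) to $v=\hat G^{-1}y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oracle}}

Fix a pair $h,h'$. By (D1), the law of $X_{iU}$ is a mixture in which the
uniform law on $[0,1]^U$ has weight $a$. On a larger probability space, let
$\zeta_i$ be the indicator of this component. Apply Lemma~\ref{lem:emp} with
$u_i=X_{iU}$, $f\equiv a$ and $y=K_x$. With probability at least
$1-e^{-2\Lambda}$, it gives a feasible point of \eqref{eq:qp} whose objective
is at most $C$. The labels $\zeta_i$ are not observed, but they serve only to
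show that this point exists. The minimizer depends on the covariates alone, and
satisfies
\begin{equation}\label{eq:wbound}
\|w^{hh'}\|_1\leq C,\qquad\|w^{hh'}\|_2^2\leq C/(n\omega).
\end{equation}
Given the covariates, $|\sum_iw_i^{hh'}\epsilon_i|\leq\lambda_{hh'}$ with
probability at least $1-2e^{-2\Lambda}$. Both statements hold for all pairs,
except with probability $3|\cH|^2e^{-2\Lambda}\leq\delta$. We work on this
event.

For any $v\in V_h$, the reproducing property gives
\[
\hat m_{hh'}-m(x)=\sum_iw_i^{hh'}(m-v)(X_i)-(m-v)(x)+\sum_iw_i^{hh'}\epsilon_i .
\]
Therefore
\begin{equation}\label{eq:pair}
|\hat m_{hh'}-m(x)|\leq Cb(h)+\lambda_{hh'}\qquad\text{for all }h,h'.
\end{equation}
It follows that $\hat b(h)\leq Cb(h)$. By \eqref{eq:wbound},
$\pi(h)\leq C\sigma\sqrt{\Lambda/(n|h|)}$.

The weights are symmetric in $h$ and $h'$, so
$\lambda_{hh'}\leq\pi(h)+\pi(h')$. Compare both $\hat m_{\hat h\hat h}$ and
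$\hat m_{hh}$ with $\hat m_{h\hat h}$. For any $h$, this gives
\[
|\hat m_{\hat h\hat h}-\hat m_{hh}|
\leq\hat b(\hat h)+\hat b(h)+3\pi(\hat h)+3\pi(h)
\leq6\bigl(\hat b(h)+\pi(h)\bigr),
\]
where the last step uses the definition of $\hat h$. Together with
\eqref{eq:pair} for $h'=h$, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We have $\Lambda\leq C\log(d/\delta)$. If $n_*=n/\Lambda$ is bounded by a
constant, then the estimate $0$ has error at most $L\leq C\psi$. So assume that
$n_*$ is large. Every $h\in\cH_s$ satisfies $|h|\geq n_*^{-(1-\gamma)}$ with
$\gamma=2s/(2s+\br)$. Let $h^R$ be the vector with support $R$. Taylor
expansion on each cell gives $b(h^R)\leq Cz_r^s\leq Cn_*^{-s/(2s+r)}$. Also,
\begin{equation}\label{eq:noise}
\sqrt{\Lambda/(n|h|)}\leq n_*^{-s/(2s+|S(h)|)}\qquad\text{for all }h\in\cH_s.
\end{equation}
Part (i) now follows from Theorem~\ref{thm:oracle}. We prove (ii) in three
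steps.

\medskip\noindent{\it The weights.}
We show that the weights \eqref{eq:fastw} satisfy \eqref{eq:wbound}. Let
$u_i=X_{iU}$ and $\zeta_i=\one\{u_i\in[0,1]^U\}$, and let $f$ be the density of
$X_U$ on the cube. Apply Lemma~\ref{lem:emp} to the full sample, and call the
resulting operator $\hat G$. Since $\alpha\leq\gamma/2$, we have
$n_0/\Lambda\geq n_*^{1-\gamma/2}$, and therefore
$\omega\geq(n_0/\Lambda)^{-(1-\gamma/2)}$. So the lemma also applies to the
first $n_0$ observations, with $\gamma/2$ in place of $\gamma$. Call that
operator $\hat G_0$.

Define $g_h\in V_h$ by $\ip{\hat Gg_h}v=v(x)$ for $v\in V_h$. Then
$w_i^h=\zeta_ig_h(u_i)/n$, and $g_h$ is supported on the cell $I$ of $h$ that
contains $x$. By \eqref{eq:gram} and \eqref{eq:leg},
\[
\tfrac a2\|g_h\|_{L_2}^2\leq g_h(x)\leq\sqrt{q/|h|}\,\|g_h\|_{L_2}.
\]
Thus $\|g_h\|_{L_2}\leq C|h|^{-1/2}$ and $\|g_h\|_{L_1}\leq C$. It follows that
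$\|w^h\|_1\leq C$ and $\|w^h\|_2^2=g_h(x)/n\leq C/(n|h|)$. The same holds for
$h'$. This settles the case $h=h'$.

For $h\neq h'$, the correction $w^0$ is given by Lemma~\ref{lem:emp}(b) on the
subsample, with
\[
y=K_x-\hat Gg_h-\hat Gg_{h'}.
\]
Since $\|y\|_{L_1}\leq C$, we get $\|w^0\|_1\leq C$. To bound $\|y\|_{L_2}$,
take $v\in V$ of unit norm. Write $v=v_1+v_2$ with $v_1=\Pi_hv\in V_h$ and
$v_2\in V_{h'}$, both of norm at most one. The definitions of $g_h$ and
$g_{h'}$ give
\[
\ip yv=-\ip{\hat Gg_h}{v_2}-\ip{\hat Gg_{h'}}{v_1}.
\]
By \eqref{eq:gram} and \eqref{eq:cross},
\[
|\ip{\hat Gg_h}{v_2}|\leq A\|g_h\|_{L_2}
\Bigl\{\Bigl(\int_Iv_2^2\Bigr)^{1/2}+\eta\Bigr\}
\leq C\bigl(|h\vee h'|^{-1/2}+\eta\,\omega^{-1/2}\bigr),
\]
and the other term is bounded in the same way.

Now $\eta^2=n_*^{-\gamma/2}\leq\theta$. Suppose, by symmetry, that
$|S(h)|\geq|S(h')|$. Then $h\vee h'$ is obtained from $h$ by making at least
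one finite entry infinite. Hence
$|h\vee h'|\geq\omega/z_{\br}\geq\omega/(2\theta)$. We conclude that
$\|y\|_{L_2}^2\leq C\theta/\omega$, and so
$\|w^0\|_2^2\leq C\theta/(n_0\omega)\leq C/(n\omega)$.

\medskip\noindent{\it The eliminations.}
Given \eqref{eq:wbound}, the bound \eqref{eq:pair} holds as before. Take
$h=h^R$. If $C_1$ is large enough, then \eqref{eq:pair} and \eqref{eq:noise}
give $|\hat m_{hh'}-m(x)|\leq(e_h+e_{h'})/8$ for all $h'$. Therefore
\[
|\hat m_{hh}-\hat m_{hh'}|\leq\tfrac38(e_h+e_{h'}).
\]
If the intervals of $h$ and $h'$ are disjoint, their centers are more than
$e_h+e_{h'}$ apart, so the center for $h$ is the nearer one. Thus $h^R$ is
never discarded. At the end, the remaining intervals meet in pairs and so have
a common point. This point is within $2e_{h^R}\leq C\psi$ of $m(x)$.

\medskip\noindent{\it The running time.}
For each $j$, list the observations for which $X_{ij}$ lies in the dyadic
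interval of length $z_{\br}$ that contains $x_j$. This takes $O(nd)$
operations. Each list has expected length at most $2An_0$, and
$n_0\geq\Lambda$. By the Chernoff bound, each has length at most $Cn_0$ except
with probability $e^{-2\Lambda}$. Any vector $w^h$ can be computed from one of
these lists in $O(n_0)$ operations.

Store an element of $V$ as a sum of three piecewise polynomials, on the cells
of $h$, $h'$ and $h\vee h'$. This needs $O(\kappa)=O(n_0)$ numbers. Computing
$y$ or applying $\hat G_0$ then costs $O(n_0)$. The spectrum of $\hat G_0$ lies
in $[a/2,3A/2]$. So $O(\log n)$ steps of the iteration
$z\leftarrow z+(y-\hat G_0z)/(2A)$ give $w^0$ to within $n^{-2}$ in $\ell_1$.
For pairs that contain $h^R$, this changes the error by at most
$(L+2\sigma\sqrt\Lambda)n^{-2}$, which is absorbed in $C_1$.

There are at most $|\cH_s|=O(d^{\br})$ eliminations. After sorting the
endpoints once, a disjoint pair is found by comparing the largest left endpoint
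with the smallest right endpoint. The total cost is
$O(nd+d^{\br}n_0\log n)$. All the events used above hold together except with
probability $5|\cH_s|^2e^{-2\Lambda}\leq\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:lowerproof}

Let $\varphi_0$ be smooth and supported in $[-1/8,1/8]$, with
$0\leq\varphi_0\leq1=\varphi_0(0)$ and $\varphi_0''(0)\neq0$. Put
$\varphi(t)=\varphi_0(t)-\varphi_0(t-1/4)$. For $0<h\leq1$ and $|R|=r$, define
\begin{equation}\label{eq:bump}
m_R(u)=\varepsilon\prod_{j\in R}\varphi\Bigl(\frac{u_j-1/2}h\Bigr).
\end{equation}
If $\varepsilon\leq ch^s$ with $c$ small, then $\pm m_R\in\Sigma(s,r,L)$. We
have $m_R(x)=\varepsilon$ and $\E m_R^2\leq\varepsilon^2h^r$. The variable
$m_R(X)$ is symmetric, and it vanishes with probability at least $1/2$. An
estimator with error less than $\varepsilon$ determines the sign of $\pm m_R$.

Let $\Lambda_0=\log(d/\delta)$, $h=\min(1,\Lambda_0/n)^{1/(2s+r)}$ and
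$\varepsilon=ch^s=c\psi\leq\sigma$. Then $n\varepsilon^2h^r\leq c^2\Lambda_0$.

Suppose first that $\delta\leq1/d$, so that $\Lambda_0\leq6\log(1/(4\delta))$.
The Kullback--Leibler divergence between the data under $m_R$ and under $-m_R$
is at most $2c^2\Lambda_0/\sigma^2\leq\log(1/(4\delta))$, for small $c$. By the
Bretagnolle--Huber inequality \citep[Theorem 2.2]{Tsybakov}, every test has one
error probability of at least $\frac14e^{-\mathrm{KL}}\geq\delta$.

Now suppose that $\delta>1/d$. Take $M=\lfloor d/r\rfloor$ disjoint sets $R$.
Let $P_+$ and $P_-$ be the laws of the data when $m$ is $m_R$ and $-m_R$
respectively, with $R$ uniform among these sets. The marginal density $f_Y$ of
$Y$ is the same for every $R$ and both signs. Let $P_*$ be the law under which
$X$ is uniform and $Y\sim f_Y$ is independent of it.

Write $\mathsf n$ for the $N(0,\sigma^2)$ density, so that
$f_Y\geq\mathsf n/2$. The likelihood ratio of one observation is
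$\rho_R=\mathsf n(Y-m_R(X))/f_Y(Y)$. Under $P_*$ and given $Y$, the ratios for
disjoint sets are independent with mean one. Moreover,
\begin{align*}
\E_*\rho_R^2-1&=\int\frac{\operatorname{Var}\mathsf n(y-m_R(X))}{f_Y(y)}\,dy
\leq2\,\E\int\frac{(\mathsf n(y-m_R(X))-\mathsf n(y))^2}{\mathsf n(y)}\,dy\\
&=2\,\E\bigl(e^{m_R(X)^2/\sigma^2}-1\bigr)\leq4\varepsilon^2h^r/\sigma^2 .
\end{align*}
Hence $\chi^2(P_+,P_*)\leq(e^{4c^2\Lambda_0/\sigma^2}-1)/M$. Since
$\Lambda_0\leq2\log d\leq C\log(1+M/16)$, this is at most $1/16$ for small $c$.
The same bound holds for $P_-$. So $P_+$ and $P_-$ are each within $1/8$ of
$P_*$ in total variation, and every test between them has average error at
least $3/8\geq\delta$. \qed

\subsection{Proof of Corollary~\ref{cor:signal}}

Let $x^{j,t}$ be $x$ with its $j$th coordinate replaced by $t$. Apply
Theorem~\ref{thm:main}(i), with $\delta=(nd)^{-2}$, at $x$ and at every
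$x^{j,t}$ with $t\in\{0,1/n,\dots,1\}$. With probability tending to one, all
the errors are at most $C\rho_n$, where
$\rho_n=(\log(nd)/n)^{s/(2s+\br)}\to0$. Define
\[
\hat R=\bigl\{j:\max_t|\hat m(x^{j,t})-\hat m(x)|>\sqrt{\rho_n}\bigr\}.
\]
If $j\notin R$, then $m(x^{j,t})=m(x)$ for all $t$.

If $j\in R$, take an interval in $[0,1]$ of length $\rho\leq1/2$ with endpoint
$x_j$. All norms on polynomials of degree at most $s_0$ are equivalent. So on
this interval the Taylor polynomial of $t\mapsto m(x^{j,t})-m(x)$ has supremum
norm at least $c\tau\rho^l$, while the remainder is at most $C\rho^s$. For a
small fixed $\rho$, the function therefore exceeds a positive constant in
absolute value somewhere. It is Lipschitz because $s>1$, so for large $n$ it
exceeds half that constant at a grid point. Thus $\P(\hat R=R)\to1$.

Finally, use the basic estimator with $\cH=\{h^\star\}$, where $h^\star$ is
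defined from $\hat R$ as in Figure~\ref{fig:tilt}. This estimator does not
depend on $\delta$, and on the event $\hat R=R$ it equals the one built from
$R$. Theorem~\ref{thm:oracle}, with $\gamma=s/(2s+r)$ and any fixed $\delta$,
gives the rate. \qed

\subsection{Proof of Theorem~\ref{thm:tilt}}

\noindent{\it Irrelevant variables.}
Let $j\notin R$. Condition on the signs $\xi$, on all covariates other than the
$j$th, and on the unordered pairs $\{X_{ij},X_{n'+i,j}\}$. Then $m(X_i)$,
$|\ell_{ij}|$ and $s_j$ are fixed, while the signs of the nonzero $\ell_{ij}$
are independent and uniform. Since $|m|\leq L$, the conditional moment
generating function of $Z_j$ at $t$ is at most $e^{t^2s_j^2/2}$. So each test
selects $j$ with probability at most $2(nd)^{-2}$. There are $O(d\log^2n)$
tests, and hence $\P(\hat R\subseteq R)\to1$.

\medskip\noindent{\it Relevant variables.}
Fix $j\in R$ and a bandwidth $h=h_n$ used by the algorithm. Write
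$\bar\chi_{kl}=\chi_{kl}(X_k)-\E\chi_{kl}(X_k)$. For $T\subseteq R$ and
$\mathbf l\in\{0,\dots,p\}^T$, define
\[
\mu_{T,\mathbf l}=\E\Bigl[m(X)\prod_{k\in T}\bar\chi_{kl_k}\Bigr],\qquad
F_j(h)=\max_{T\ni j}\ \max_{\mathbf l}|\mu_{T,\mathbf l}| .
\]
We claim that for each $\delta>0$ there is an $M$ such that
\begin{equation}\label{eq:power}
F_j(h)\geq M\beta_n\quad\Longrightarrow\quad\P(j\notin\hat R)\leq\delta+o(1).
\end{equation}

Average \eqref{eq:Z} first over the second half of the sample, and then over
the irrelevant covariates. By independence,
\[
\E(Z_j\mid\xi)=\sum_{T:\,j\in T\subseteq R}d^{-(|T|-1)/2}
\sum_{\mathbf l}\mu_{T,\mathbf l}\prod_{k\in T}\xi_{kl_k}.
\]
This is a multilinear polynomial in $r(p+1)$ signs, and distinct pairs
$(T,\mathbf l)$ give distinct monomials. No coefficient of such a polynomial
exceeds its maximum absolute value. So each draw of the signs has probability
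at least $2^{-r(p+1)}$ of giving
\[
|\E(Z_j\mid\xi)|\geq d^{-(r-1)/2}F_j(h)\geq M\sqrt{\log(nd)/n}.
\]
With probability tending to one, some draw does so. Condition on the first such
draw, which is independent of the data.

We have $\E\Delta_{ik}=0$ and $\E\Delta_{ik}^2\leq v:=4A(p+1)^2$. Therefore
\[
n'^2\,\E\ell_{ij}^2\leq v(1+v/d)^{d-1}\leq ve^v .
\]
So both $\operatorname{Var}Z_j$ and $\E s_j^2$ are at most
$\bar\sigma^2ve^v/n'$. The inequalities of Chebyshev and Markov now give
\eqref{eq:power}.

\medskip\noindent{\it The bias from omitted variables.}
For each $k$, the matrix $(\E\chi_{kl}(X_k)\chi_{kl'}(X_k))_{l,l'}$ has
smallest eigenvalue at least $c$. This is because the density is at least $a$
on an interval of length $h/2$ with endpoint $x_k$. Inverting the matrix gives
linear combinations $K_{kl}$ of $\chi_{k0},\dots,\chi_{kp}$, with coefficients
$O(h^{-1/2})$, such that
\[
\E\Bigl[K_{kl}(X_k)\Bigl(\frac{X_k-x_k}h\Bigr)^{l'}\Bigr]=\one\{l=l'\}
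\quad(0\leq l,l'\leq p),\qquad\E|K_{kl}(X_k)|\leq C.
\]
For $D\subseteq R$, let $m_D$ be obtained from $m$ by integrating out the
variables in $R\setminus D$. It satisfies the same smoothness bounds as $m$.
Taylor expansion, followed by expansion of the product, gives
\[
m_D(x)+O(h^s)=\E\Bigl[m(X)\prod_{k\in D}K_{k0}(X_k)\Bigr]
=\sum_{T\subseteq D}\E\Bigl[m(X)\prod_{k\in T}(K_{k0}(X_k)-1)\Bigr].
\]
Each $K_{k0}(X_k)-1$ is a linear combination of the $\bar\chi_{kl}$. So the
term for $T$ is at most $Ch^{-r/2}F_j(h)$ in absolute value, for every
$j\in T$. Subtracting the identity for $D$ from the one for $R$, we obtain
\begin{equation}\label{eq:omit}
|m(x)-m_D(x)|\leq Ch^s+Ch^{-r/2}\max_{j\in R\setminus D}F_j(h).
\end{equation}

If $\beta_n\leq1$, let $h$ be the smallest power of two that is at least
$\beta_n^{2/(2s+r)}$. It lies in $[1/n,1]$. Then \eqref{eq:power} and
\eqref{eq:omit} give $m(x)-m_{\hat R}(x)=O_P(\beta_n^{2s/(2s+r)})$. If
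$\beta_n>1$, the same bound follows from $|m|\leq L$.

\medskip\noindent{\it The final fit.}
Fix $D\subseteq R$. Given the covariates in $D$, the residuals $Y_i-m_D(X_i)$
are independent and centered, with variance at most $L^2+\sigma^2$. Apply
Lemma~\ref{lem:emp}(b) with $h=h'=h^\star$, $y=K_x$, $\Lambda=\log n$ and
$\gamma=s/(2s+r)$. It shows that the least squares fit on $D$ estimates
$m_D(x)$ with error $O_P(n^{-s/(2s+|D|)})$. There are only $2^r$ sets $D$, so
the same holds for $D=\hat R$. This proves (i).

\medskip\noindent{\it The signal condition.}
Let $j\in R$ and let $l$ be as in (A2$'$). Taylor expansion gives
\[
\E\Bigl[m(X)K_{jl}(X_j)\prod_{k\in R\setminus\{j\}}K_{k0}(X_k)\Bigr]
=\frac{h^l}{l!}\,\partial_j^lm(x)+O(h^s).
\]
Since $\E K_{jl}(X_j)=0$, expanding the product as above bounds the left side
by $Ch^{-r/2}F_j(h)$ in absolute value. Let $h$ be the largest power of two
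that is at most $c\tau^{1/(s-s_0)}$, with $c$ small. The hypothesis
$\beta_n=o(\tau^\nu)$ ensures that $h\geq1/n$ for large $n$. As $l\leq s_0$,
the remainder is at most half of the main term, and so
\[
F_j(h)\geq c\tau h^{l+r/2}\geq c\tau^\nu .
\]
By \eqref{eq:power}, $\P(j\in\hat R)\to1$. Thus $\P(\hat R=R)\to1$, and the
bound for the final fit proves (ii). \qed

\subsection{Proof of Theorem~\ref{thm:tests}}

We use the restricted isometry theorem for bounded orthonormal systems
\citep[Theorem 12.31]{FR}, in the following form. Let $g_1,\dots,g_N$ be
orthonormal in $L_2(P)$ and bounded by $\Gamma$, and let $X_1,\dots,X_n$ be
drawn independently from $P$. Suppose that $n\geq C\Gamma^2k\log^4N$. Then with
probability at least $1-N^{-\log^3N}$, every submatrix of $(g_l(X_i))$ with $k$
columns has squared operator norm at most $3n/2$.

Let $\varepsilon$ be the lower bound in the statement, and put
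$h=\min(1,N/(Qn))^{1/(2s+r)}$. Use the functions \eqref{eq:bump} for all $N$
sets $R$. Since $\varepsilon\leq ch^s$, they lie in $\Sigma(s,r,L)$. If
$N\geq Qn$, then $h=1$ and $\partial_j^2m_R(x)=\varepsilon\varphi''(0)$, which
gives the last assertion.

Since $\int\varphi=0$, we can write $m_R=(\varepsilon/\Gamma)g_R$, where the
$g_R$ are orthonormal and bounded by
$\Gamma=(h^{1/2}\|\varphi\|_{L_2})^{-r}$. Let
$\mathbf m_R=(m_R(X_i))_{i\leq n}$, and put
\[
\mathcal E=\E\|\mathbf m_R\|_2^2=n\varepsilon^2/\Gamma^2
\leq n\varepsilon^2h^r\leq c^2N/Q .
\]
Choose $R$ and a sign uniformly at random, and let $m=\pm m_R$. Consider the
run of the procedure in which every test is answered ``no.'' It uses at most
$Q+1$ vectors, which we may take to have unit length. They depend only on the
covariates and on the randomness of the procedure. Call $R$ \emph{exposed} if
$|\ip v{\mathbf m_R}|>\sigma/10$ for one of these vectors.

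We claim that $R$ is exposed with probability at most $0.02$. If
$\mathcal E\leq10^{-4}\sigma^2$, this follows from Markov's inequality for
$\|\mathbf m_R\|_2^2$. Otherwise, let
$k=\lceil150\,\mathcal E/\sigma^2\rceil\leq C\mathcal E/\sigma^2$. For small
$c$ we have $k\leq N$, and
\[
\Gamma^2k\log^4N\leq Cn\varepsilon^2\log^4N\leq Cc^2n .
\]
So for small $c$ and large $d$, the conclusion of the isometry theorem holds
with probability at least $0.99$. On that event, for every unit vector $v$ and
any $k$ sets $R$,
\[
\sum_R\ip v{\mathbf m_R}^2\leq\tfrac32\mathcal E\leq k\sigma^2/100 .
\]
Each vector therefore exposes at most $k-1<150\,\mathcal E/\sigma^2$ sets.
Together they expose at most $300c^2N/\sigma^2\leq N/100$ sets. This proves the
claim.

Now condition on the covariates, the randomness of the procedure, and a set $R$
that is not exposed. Each test on the run above has the answer ``yes'' with
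probability at most $2e^{-(\lambda-0.1)^2/2}\leq2Q^{-1.8}$. So the actual run
differs from that run with probability at most $2Q^{-0.8}<0.06$. The output of
that run is a function of one normal variable with variance $\sigma^2$ and mean
$\pm\mu$, where $|\mu|\leq\sigma/10$. The two laws are within $0.08$ in total
variation, so this output fails to identify the sign with probability at least
$0.46$.

Altogether, the error is at least $\varepsilon$ with probability at least
$0.98\,(0.46-0.06)>1/3$, on average over $R$ and the sign. The same bound then
holds for some fixed $R$ and sign. \qed

\end{document}
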